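\documentclass[prd,preprint,eqsecnum,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\T{{\sf T}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Quantum Transitions Between Inhomogeneous No-Boundary Histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The no-boundary state predicts contracting and expanding universes joined by a de Sitter like throat. Existing calculations of the transition across the throat are confined to homogeneous universes, and are rough or numerical. We calculate it analytically at leading semiclassical order, including back reaction and scalar and tensor fluctuations. Crossing the throat turns out to be equivalent to a half turn around the south pole of the no-boundary saddle point. As a result: (a) The saddle point is a fixed point of the bounce. Its geometry on one side is the antipodal image of that on the other, with the number of efolds shifted by exactly $i\pi$. (b) Each fluctuation mode branches around its antipodal image with a Gaussian probability, whose least possible variance is given by a residue at the south pole. (c) In slow roll this variance is the fraction $\pi|n_s-1|$ of the power in a scalar mode and $\pi|n_t|$ of the power in a tensor mode. (d) A homogeneous history that is sharply specified on one side emerges with $(\pi^2/4)(1-n_s)$ more efolds on the other, with a variance of at least $\pi A_s$. The time-symmetric continuation is therefore generally not the most probable one.
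\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A quantum state may predict classical spacetime in several separate regions of its configuration space. The classical equations then do not settle which history in one region follows a given history in another. That is a question about quantum probabilities. This paper answers it for the contracting and expanding inflationary universes predicted by the no-boundary wave function (NBWF) \cite{NBWF,HHH08}.

Hartle and Hertog posed the problem and gave a first estimate \cite{HH15}. They considered homogeneous universes, added an ideal clock, held the scale factor fixed during the bounce, and assigned the bounce a duration. The result was a Gaussian peaked on the time-symmetric history, with a width determined by the smearing of the end points. Bramberger, Hertog, Lehners and Vreys \cite{BHLV} removed the clock and found complex saddle points between real homogeneous configurations, chiefly by numerical methods. Neither calculation includes the fluctuations, although these carry most of what distinguishes one classical universe from another.

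We include them. We will show that the transition is controlled by the behavior of the field equations around one point, the south pole of the no-boundary saddle. This has the following consequences.
\begin{enumerate}
\item[(a)] The no-boundary saddle point is a fixed point of the classical map across the throat. Its three-geometry on the contracting side is the antipodal image of that on the expanding side, with the logarithm of the scale factor shifted by $-i\pi$.

\item[(b)] Given the amplitude of a scalar or tensor harmonic $n$ on the expanding side, its amplitude on the contracting side has a Gaussian probability centered exactly on the antipodal image. No choice of resolution makes the variance smaller than $|\im s_n|$, where $s_n$ is the residue in \eqref{sn}.

\item[(c)] To first order in slow roll, $s_n=i\pi(n_s-1)P_n$ for scalars and $s_n=i\pi n_tP_n$ for tensors, for every $n\ge3$. Here $P_n$ is the power in the mode and $n_s-1$, $n_t$ are the usual tilts.

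\item[(d)] The spreading of the homogeneous mode has the closed form \eqref{Dexact}. In slow roll, a sharply specified history gains $(\pi^2/4)(1-n_s)$ efolds in crossing the throat, with a variance of at least $\pi A_s$, where $A_s$ is the scalar amplitude.
\end{enumerate}

All of this is at leading order in $\hbar$ about the saddle point that defines the NBWF. Points (a), (b) and the closed form in (d) involve no slow roll expansion. They need one condition on the location of singularities in complex time. We prove that condition for slow roll potentials and any number of efolds. This covers the large field histories of the model in \cite{HH15}.

Antipodal relations between the past and the future are well known for fields on a fixed de Sitter background \cite{BEM,SV,LMM}. A rotation of the scale factor by $\pi/2$ underlies the AdS representation of no-boundary saddles \cite{HH11b}. Linear perturbations have been propagated through real closed bounces \cite{GT02,MP}, and the no-boundary fluctuations on a single side are well understood \cite{HalHaw,HHH10,CIM}. We draw on all of these. What is new, to our knowledge, is that the antipodal relation survives exactly when the inflaton rolls and back reacts, together with the transition probabilities that follow from it.

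The paper is organized as follows. Section \ref{model} defines the histories and the transition amplitude. Section \ref{bounce} calculates the amplitude, and Section \ref{probs} the probabilities. Section \ref{discussion} discusses the results and their limits. Three appendices contain the supporting calculations.

\section{Classical Histories on the Two Sides of the Throat}
\label{model}

\subsection{The No-Boundary Saddle Points}

We consider Einstein gravity and a scalar field with an analytic potential $V(\phi)$, which includes any cosmological constant. We set $8\pi G=1$. For metrics $ds^2=d\tau^2+a^2d\Omega_3^2$ the field equations are
\be
\label{eom}
a_\tau^2=1+\frac{a^2}{3}\Big(\frac12\phi_\tau^2-V\Big),\qquad
a_{\tau\tau}=-\frac a3(\phi_\tau^2+V),\qquad
\phi_{\tau\tau}+3\frac{a_\tau}{a}\phi_\tau=V_{,\phi}\,.
\ee
A no-boundary saddle point is a solution that is regular at the south pole $\tau=0$, where the field has a complex value $\phi_0$. We assume $V_{,\phi}(\phi_0)\neq0$. Regularity gives
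\be
\label{series}
a=\tau-\tfrac1{18}V(\phi_0)\tau^3+\cdots,\qquad
\phi=\phi_0+\tfrac18V_{,\phi}(\phi_0)\tau^2+\cdots .
\ee
The equations are invariant under $(\tau,a)\to(-\tau,-a)$ and the regular solution is unique. Hence $a$ is odd in $\tau$ and $\phi$ is even.

The saddle point attains real values $(a,\phi)=(b,\chi)$ at the end $\tau_\Sigma$ of a path $\Gamma$ that starts at the south pole. When $V\approx3H^2$ is nearly constant, $\Gamma$ runs to $\pi/2H$ and then in the positive imaginary direction, which is Lorentzian time. This saddle gives the expanding branch of the NBWF. Its complex conjugate gives the contracting branch \cite{HHH08}.

For slow roll we use the notation
\be
\lambda=\frac{V_{,\phi}}{V},\quad \epsilon=\frac{\lambda^2}{2},\quad \eta=\frac{V_{,\phi\phi}}{V},\quad
A_s=\frac{\hbar H^2}{8\pi^2\epsilon},\quad n_s-1=2\eta-6\epsilon,\quad n_t=-2\epsilon .
\ee
In the results below these are evaluated at a real value $\phi_*$ that the field takes near the throat. By slow roll with small parameter $\mu$ we mean two things. First, $\lambda>0$ and $\epsilon,\eta=O(\mu)$ for $\chi\le\phi\le\phi_*$. Second, for bounded complex $\varphi$,
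\be
\label{sr}
V(\phi_*+\lambda_*\varphi)=V_*\left\{1+2\epsilon_*\left[\varphi+\tfrac12\eta_*\varphi^2+O(\mu^2)\right]\right\}.
\ee
The potential $V=\Lambda+m^2\phi^2/2$ of \cite{HH15} satisfies both at large field, with $\epsilon,\eta\le2/\phi^2$.

\subsection{Transition Amplitudes}

Fix a value $\chi$ that the histories reach well inside the classical region. Each history crosses the surface $\phi=\chi$ once while contracting and once while expanding. We call these the far side and the near side, and mark them by single and double primes. No clock is needed between the two crossings.

On each side a history is labeled by the three-geometry of this surface,
\be
h_{ij}=e^{2N}\left[(1+2\zeta)\Omega_{ij}+t_{ij}\right],
\ee
where $\Omega_{ij}$ is the unit round metric. Up to a constant, $N=\ln b$ is the number of efolds. We expand $\zeta$ and the transverse traceless $t_{ij}$ in real orthonormal harmonics, and denote the amplitude of any one of them by $z$. Scalar harmonics have $-\nabla^2=n^2-1$. The mode $n=1$ is a change of $N$, and $n=2$ is pure gauge. The remaining scalar modes and all tensor modes have $n\ge3$. The antipodal map multiplies each harmonic by $(-1)^{n-1}$.\footnote{Points on the two sides are identified along comoving worldlines. The antipodal map is a rotation of $S^3$, so without such markers the statement that two geometries are antipodal images reduces to the statement that they are isometric.}

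Let $\Psi'$ and $\Psi''$ be the contracting and expanding branches of the NBWF at $\phi=\chi$, normalized so that their squared moduli are the fluxes through this surface. The semiclassical solution of the Wheeler-DeWitt equation that reflects at the throat defines a transition operator $\T$, with $\Psi''=\T\Psi'$. It has the Van Vleck form
\be
\label{vanvleck}
\langle N'',z''|\T|N',z'\rangle=\frac{e^{iW(N'',N')/\hbar}}{\sqrt{2\pi iD}}\,K(z'',z'),\qquad
\frac{\hbar}{D}=-\frac{\partial^2W}{\partial N''\partial N'}\,.
\ee
Here $W$ is the action of the classical bounce between the two surfaces, and $K$ is the propagator of the linearized fluctuations on it. By time reversal $W$ is symmetric. It is defined first near the real time-symmetric bounces, and then by analytic continuation.

To follow a far side variable $x'$ with resolution $\sigma$ we use the windows
\be
\label{window}
w_{\bar x}(x')=(2\pi\sigma^2)^{-1/4}\exp\left[-(x'-\bar x)^2/4\sigma^2\right],\qquad \int d\bar x\,w_{\bar x}^2=1 .
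\ee
The probability of finding $\bar x$ on the far side and $(N'',z'')$ on the near side is
\be
\label{joint}
p(N'',z'',\bar x)=\left|\langle N'',z''|\T\,w_{\bar x}|\Psi'\rangle\right|^2 .
\ee
If the far side alternatives do not interfere, the integral of \eqref{joint} over $\bar x$ returns the no-boundary probability $p_{NB}=|\Psi''|^2$. We will check this sum rule explicitly.

\section{The Bounce as a Half Turn Around the South Pole}
\label{bounce}

\subsection{The Saddle Point is a Fixed Point}
\label{fixed}

Suppose that the window is independent of $N'$ or varies with it on a scale independent of $\hbar$. The integral over $N'$ in \eqref{joint} is then evaluated at a stationary point of $e^{iW/\hbar}\Psi'$. That point is a complex bounce whose far side data are those of a solution regular at the south pole. The data determine the solution, so the bounce is itself a no-boundary saddle, traversed along some contour ${\cal C}$ from the far surface to the near one.

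Since $\phi$ is even, it takes the value $\chi$ at $-\tau_\Sigma$ as well as at $\tau_\Sigma$. Continuation from the real bounce determines which root is the far surface and which way the contour runs. In Appendix \ref{appa} we prove the following for sufficiently small $\mu$, with no bound on the number of efolds.
\begin{quote}
{\it Contour condition.} The far surface is at $-\tau_\Sigma$. The contour ${\cal C}$ can be deformed, without crossing a singularity, so that it comes in along $-\Gamma$, makes a small counterclockwise half turn about $\tau=0$, and goes out along $\Gamma$.
\end{quote}
Until Section \ref{slowroll} we use only this condition.

Since $a$ is odd, with a simple zero at the south pole, the far surface has $a=e^{-i\pi}b$. Thus
\be
\label{ipi}
N'=N''-i\pi,\qquad -i\int_{\cal C}\frac{d\tau}{a}=\pi .
\ee
The second equation says that the conformal time across the bounce is exactly $\pi$, so that light rays refocus at the antipode. This is a property of the no-boundary saddle in particular. On the real time-symmetric bounce the total conformal time is $\pi(1+5\epsilon/4)$ to first order (Appendix \ref{appa}), and the rays overshoot.

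The argument extends to inhomogeneous saddles at every order of perturbation theory. In geodesic polar coordinates about the south pole the metric is $d\tau^2+g_{ij}(\tau,\hat n)d\hat n^id\hat n^j$. The coordinates $(-\tau,-\hat n)$ and $(\tau,\hat n)$ name the same point, so regularity implies that $g_{ij}$ and $\phi$ are invariant under this replacement near $\tau=0$. At each order the evolution equations are linear ordinary differential equations in $\tau$, with coefficients that are analytic wherever the background is analytic and $a\ne0$. The invariance therefore persists along $\pm\Gamma$. If the near surface is $\tau=\tau_\Sigma(\hat n)$, then the far surface is $\tau=-\tau_\Sigma(-\hat n)$, and the two induced metrics are antipodal images. This establishes (a).

\subsection{Fluctuations}
\label{flucts}

Fluctuations of size $\hbar^{1/2}$ do not move the saddle point at leading order. In each mode $K$ is Gaussian, and the operators evolve by the classical linear map along ${\cal C}$. We now find this map.

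Define $dX=d\tau/a$, $r=e^X$ and $y=r^2$. Then $r$ is an odd function of $\tau$ with a simple zero at the south pole. In Appendix \ref{appb} the scalar and tensor equations are both put in the form
\be
\label{schr}
q_{XX}=(n^2+U)\,q,\qquad U=\sum_{l\ge1}U_l\,y^l .
\ee
The amplitude $z$ is a linear combination of $q$ and $q_X$ with coefficients odd in $\tau$. Its Euclidean momentum $\Pi$, represented by $-\hbar\,\partial/\partial z$, satisfies
\be
\label{wronsk}
z_1\Pi_2-z_2\Pi_1=-\omega_n\,[q_1,q_2],\qquad [q_1,q_2]\equiv q_1q_{2X}-q_2q_{1X},
\ee
for any two solutions. The constant is $\omega_n=4(n^2-4)$ for scalars and $\omega_n=1/[4(n^2-1)]$ for tensors.

The solution regular at the south pole is $f=r^n\sum_lf_l\,y^l$, where
\be
\label{recursion}
f_0=1,\qquad 4l(n+l)f_l=\sum_{m=1}^lU_mf_{l-m}.
\ee
A second solution, with $[f,g]=1$, is
\be
\label{cn}
g=f\int\frac{dX}{f^2}=c_nXf+r^{-n}(\text{power series in }y),\qquad
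c_n=\Res_{r=0}\frac{dr}{rf^2}\,.
\ee
The residue $c_n$ is a polynomial in $U_1,\dots,U_n$.

Going from the near side to the far side reverses the half turn, so $X\to X-i\pi$. This sends $f\to(-1)^nf$ and $g\to(-1)^n(g-i\pi c_nf)$. The mirror symmetry of the background carries these relations from the neighborhood of the pole out to the two surfaces. Let $z_f$ and $\Pi_f$ be the near side values for the solution $f$. For a general solution $q=Af+Bg$ we get
\be
\label{monodromy}
z'=(-1)^{n-1}\left(z''-i\pi c_nz_fB\right),\qquad
B=[f,q]=-\frac{z_f\Pi''-\Pi_fz''}{\omega_n}\,.
\ee

The no-boundary state of the mode is $\psi\propto\exp(-\Pi_fz^2/2\hbar z_f)$ \cite{HalHaw,HHH10}. It is annihilated by $B$, and for any function $u(z)$ we have $B(\psi u)=(\hbar z_f/\omega_n)\,\psi\,\partial_zu$. The far side amplitude therefore acts on near side states as
\be
\label{sn}
\hat z'(\psi u)=(-1)^{n-1}\psi\,(z+s_n\partial_z)u,\qquad
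s_n=-\frac{i\pi\hbar\,c_n\,z_f^2}{\omega_n}\,.
\ee
Now $e^{ip(z+s\partial_z)}1=e^{-sp^2/2}e^{ipz}$. Writing a window as a Fourier integral, we arrive at
\be
\label{main}
\langle N'',z''|\T\,w(z')|\Psi'\rangle
=\Psi''(N'',z'')\;\exp\Big(\frac{s_n}{2}\frac{\partial^2}{\partial z''^2}\Big)\,w\big((-1)^{n-1}z''\big).
\ee
For a finite set of modes there is one such factor for each.

Equation \eqref{main} is our main result. Once the no-boundary amplitude is divided out, the transition of a mode is the antipodal map followed by diffusion with the complex variance $s_n$. There is no drift and no amplification. The only ingredients are the finite recursion \eqref{recursion} and the regular mode function, which is already needed for the one-sided wave function.

\subsection{The Homogeneous Mode}

Equations \eqref{schr}--\eqref{monodromy} also hold for $n=1$, where $\delta N=z/\sqrt{2\pi^2}$ and $\omega_1=-12$. The Lorentzian momentum is $i\Pi$. Reading off the dependence of $z'$ on it in \eqref{monodromy}, and comparing with \eqref{vanvleck}, gives $s_1=2\pi^2iD$.

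Normalize $r=\tau+\cdots$. Appendix \ref{appb} shows that
\be
\label{n1}
c_1=\frac16\Big(\frac V3-\frac{V_{,\phi\phi}}2\Big)_{\phi_0},\qquad z_f=6\,\frac{\partial N}{\partial\phi_0}\,,
\ee
where the derivative is taken along the family of saddles at fixed $\chi$. Hence, on the no-boundary saddle,
\be
\label{Dexact}
D=\frac{\hbar}{4\pi}\Big(\frac V3-\frac{V_{,\phi\phi}}{2}\Big)_{\phi_0}\Big(\frac{\partial N}{\partial\phi_0}\Big)^2 .
\ee
The last factor only converts the label $\phi_0$ into $N$. In terms of $\phi_0$ the spreading is set by the potential and its second derivative at the south pole alone.

There is an independent check. Equation \eqref{Dexact} vanishes identically when $V$ is a combination of $\cosh(\sqrt{2/3}\,\phi)$ and $\sinh(\sqrt{2/3}\,\phi)$. This is the solvable model of \cite{GHM}. In it $a^2\cosh(\sqrt{2/3}\,\phi)$ and $a^2\sinh(\sqrt{2/3}\,\phi)$ are quadratic polynomials in $\int a\,d\tau$ for all solutions, so the logarithm in \eqref{cn} is indeed absent.

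\subsection{Slow Roll}
\label{slowroll}

At lowest order in slow roll $\partial N/\partial\phi_0=1/\lambda$, and \eqref{Dexact} becomes
\be
\label{Dsr}
D=\pi A_s\,[1+O(\mu)] .
\ee
For $n\ge3$ the residues vanish at lowest order. We evaluate them at the next order in Appendix \ref{appc}. In terms of the familiar leading order variances
\be
\label{Pn}
P_n^S=\frac{\hbar H^2}{4\epsilon\,n(n^2-1)},\qquad P_n^T=\frac{2\hbar H^2}{n(n^2-1)},
\ee
the result for each fixed $n$ is
\be
\label{tilts}
s_n^S=i\pi P_n^S\left[n_s-1+O(\mu^2)\right],\qquad
s_n^T=i\pi P_n^T\left[n_t+O(\mu^2)\right].
\ee
This is (c). Individual terms in the scalar calculation have curvature corrections of relative size $1/(n^3-n)$, but these cancel. The tilts that appear in \eqref{tilts} are the flat space ones even for the lowest harmonics.

\section{Probabilities for Bouncing Histories}
\label{probs}

\subsection{Branching of the Fluctuations}

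Insert the window \eqref{window} in \eqref{main}, with $\sigma^2$ of order $\hbar$ and $2\sigma^2+\re s_n>0$. The diffusion operator replaces $2\sigma^2$ by $2\sigma^2+s_n$ in the exponent and supplies a factor $(1+s_n/2\sigma^2)^{-1/2}$. Taking the squared modulus gives
\be
\label{pfluct}
p(N'',z'',\bar z)=p_{NB}(N'',z'')\,\frac{Z_n}{\sqrt{2\pi v_n}}
\exp\left[-\frac{\big(\bar z-(-1)^{n-1}z''\big)^2}{2v_n}\right],
\ee
where
\be
\label{vn}
v_n=\frac{|2\sigma^2+s_n|^2}{2(2\sigma^2+\re s_n)},\qquad
Z_n=\Big(1+\frac{\re s_n}{2\sigma^2}\Big)^{-1/2}.
\ee

The center of the Gaussian is the antipodal image, whatever the resolution. The variance obeys
\be
\label{bound}
v_n\ge|\im s_n| ,
\ee
with equality when $2\sigma^2+\re s_n=|\im s_n|$. A broad window gives little information, and a narrow one disturbs the conjugate momentum. The optimum between them is an intrinsic property of the throat. This establishes (b).

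The sum rule holds to the extent that $Z_n=1$. By \eqref{tilts}, $\re s_n$ is of second order in slow roll. For a generic first order tilt, $Z_n=1+O(\mu)$ even at the optimal resolution, and it is closer to unity for broader windows. The least variance is then
\be
\frac{v_n^S}{P_n^S}=\pi|n_s-1|,\qquad \frac{v_n^T}{P_n^T}=\pi|n_t| .
\ee
For a tilt $n_s\approx0.965$ at the throat the first ratio is about $0.11$. Thus the pattern of fluctuations on our side determines the pattern on the far side up to a noise with about a tenth of its power.

\subsection{Branching of the Number of Efolds}

The homogeneous mode behaves differently because of the shift in \eqref{ipi}. First take a window in $N'$ whose width is independent of $\hbar$. It is evaluated at the saddle point, so the amplitude is $\Psi''(N'')\,w_{\bar N}(N''-i\pi)$ and
\be
\label{sumrule}
\int d\bar N\;p(N'',\bar N)=e^{\pi^2/2\sigma^2}\,p_{NB}(N'') .
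\ee
The factor is independent of the potential. Far side alternatives of this kind obey the sum rule only if they are coarse grained over many more than $\pi$ efolds. Any finer record of the far side changes the near side probabilities.

Now suppose that such a record is made, with $\sigma^2$ of order $D$, and assume slow roll. This is the situation in which one sharply specified classical history approaches the throat. The state $w\Psi'$ is a wave packet whose squared modulus is a Gaussian of variance $\sigma^2$, to leading order in $\mu$. Call its center $N'$. Its phase is that of $\Psi'$, so its mean momentum is the real part of the no-boundary momentum. The center follows the real classical bounce with these data and emerges at some $N''=N'+\Delta$.

We can find $\Delta$ from \eqref{ipi} without solving for that bounce. Define
\be
F(x)=\frac{\partial W}{\partial N'}\bigg|_{N''=N'+x},\qquad \frac{dF}{dx}=-\frac{\hbar}{D}\,.
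\ee
The far side momentum of a bounce with $N''-N'=x$ is $-F(x)$. The no-boundary momentum is therefore $-F(i\pi)$, and $\Delta$ is determined by
\be
\label{Fcond}
F(\Delta)=\re F(i\pi).
\ee

By the symmetry of $W$, the quantity $D$ is a function of the mean $N'+x/2$ and an even function of $x$. At lowest order in $\mu$ the equation for the field at the throat is linear (Appendix \ref{appa}), so $D$ is independent of $x$ and is given by \eqref{Dsr}. Each derivative with respect to the mean brings a further power of $\mu$. Thus
\be
\frac1D=\frac1{\pi A_s(N')}\left[1-\frac x2\frac{d\ln A_s}{dN}+e(x)+O(\mu^2)\right],
\ee
where $e(x)=O(\mu)$ is even, and real for real $x$. Integrate this from $0$ to $i\pi$. The first and third terms give imaginary contributions and drop out of \eqref{Fcond}. Since $d\ln A_s/dN=6\epsilon-2\eta$, the second term gives
\be
\label{shift}
\Delta=\frac{\pi^2}{4}(1-n_s)+O(\mu^2).
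\ee

The width of the emerging packet follows from the linearized classical map. A displacement of $N'$ along the ensemble is transmitted with the factor $1+d\Delta/dN'=1+O(\mu^2)$. The momentum also fluctuates about the gradient of the phase, independently of $N'$ and with variance $\hbar^2/4\sigma^2$. This fluctuation displaces $N''$ with the factor $D/\hbar$. The normalized transition probability is therefore
\be
\label{ptrans}
p_{\rm trans}(N''|N')=\frac{1}{\sqrt{2\pi v}}\exp\left[-\frac{(N''-N'-\Delta)^2}{2v}\right],\qquad
v=\sigma^2+\frac{\pi^2A_s^2}{4\sigma^2}\ge\pi A_s ,
\ee
with $\Delta$ and $v$ given to leading order in slow roll. This completes (d).

Equation \eqref{ptrans} replaces the estimate of \cite{HH15}. The width found there corresponds to approximating $\int dt/a^3=\pi H^2/2$ by $H^2$, so its order of magnitude is right. The peak, however, is displaced from the time-symmetric history. For $A_s\approx2\times10^{-9}$ and $n_s\approx0.965$ the displacement is about $0.09$ efolds, while the least width is about $8\times10^{-5}$ efolds. Quantum spreading is then far too small to remove the asymmetry of the classically extrapolated histories found in \cite{HHH08}. There is no conflict with the time neutrality of the NBWF, because by \eqref{sumrule} the record that selects one history also changes the state.

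\section{Discussion}
\label{discussion}

The results (a)--(d) have a common origin. Transport across the throat is a circuit of the south pole in the variable $\tau^2$. Regular solutions return to themselves. Singular perturbations acquire a multiple of the regular ones, and that multiple measures the quantum branching. In slow roll, \eqref{Dsr} and \eqref{tilts} show that the complex variance is $i\pi$ times a change in variance per efold. For the homogeneous mode it is the diffusion of stochastic inflation \cite{Star86} continued to $i\pi$ efolds.

The arrows of time point away from the throat on both sides \cite{HH11a}, and our results supply no means of signaling across it. They show that the two sides are nevertheless strongly correlated. The long wavelength fluctuations on the far side are a blurred antipodal copy of those on the near side.

The calculation has limits. We have worked at leading order in $\hbar$ and followed a finite number of modes. We have kept the saddle that reproduces the NBWF when no window is inserted, and have not shown that other saddles, such as those of \cite{BHLV}, are absent from a full path integral. We have proved the contour condition only in slow roll. In particular we make no claim about histories with little inflation whose classical extrapolation is singular. For those the condition may fail, and further singularities would then contribute to the transition.

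\appendix

\section{The Contour Through the Throat}
\label{appa}

We prove the contour condition by deforming the real bounce into the no-boundary saddle. We treat a fixed neighborhood of the throat first, and then the arbitrarily long classical regions outside it.

{\it Near the throat.} Put $\theta=H_*\tau=\pi/2+it$, $a=\alpha/H_*$ and $\phi=\phi_*+\lambda_*\varphi$. By \eqref{sr}, as $\mu\to0$ the equations \eqref{eom} converge, uniformly on bounded sets, to
\be
\alpha_t^2=\alpha^2-1,\qquad \alpha_{tt}=\alpha,\qquad \varphi_{tt}+3\frac{\alpha_t}{\alpha}\varphi_t=-3 .
\ee
Their solutions are
\be
\label{family}
\alpha=\cosh t,\qquad
\varphi=C-\ln\cosh t+\sech^2t+2i\kappa\int_0^t\sech^3t'\,dt' .
\ee
For $\kappa=0$ and real $C$ this is the time-symmetric bounce. For $\kappa=1$ it is the regular solution known from \cite{Lyons,Janssen,Maldacena},
\be
\label{regular}
\varphi=\text{const}+\tfrac12y+\ln(1+y),\qquad y=\tan^2(\theta/2),
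\ee
which is analytic for $|\re\theta|<\pi$.

Fix a large number $L$, and let $0\le\kappa\le1$ and $|C|\le2$. The surfaces $\varphi=-L$ lie at
\be
\ln\alpha=L+C\pm\frac{i\pi\kappa}{2}+O(e^{-2L}),
\ee
with the upper sign on the near side. At $\kappa=1$, real $N''$ corresponds to $\im C\approx-\pi/2$ and real $N'$ to $\im C\approx\pi/2$, so both branches of the NBWF are included. Join the two surfaces by a contour that follows the real $t$ axis and, at each end, a segment parallel to the imaginary axis. These contours form a compact family that avoids the zeros of $\alpha$, and $\varphi_t\ne0$ at their ends. By continuous dependence of solutions on parameters and the implicit function theorem, the family persists for small $\mu$. The exact regular solution also tends to \eqref{regular}, since its convergent series about $\theta=0$ depends continuously on the parameters. We can therefore choose the perturbed family to start at an exact time-symmetric bounce and end at the exact regular solution.

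At $\kappa=1$ the end points are close to $\theta=\pm(-\im C+iT)$, where $T=L+\re C+\ln2$. The contour lies in the rectangle $|\re\theta|\le5/2$, $|\im\theta|\le T+1$, and passes to the right of the origin. For small $\mu$ the regular solution is analytic in this rectangle, and by Hurwitz's theorem $\alpha$ vanishes there only at the origin. The end points are exactly opposite, because $\varphi$ is even and each root of $\varphi=-L$ is locally unique. This part of the contour can thus be deformed as required.

{\it Away from the throat.} On either side, continue each solution along real values of $\phi$ down to $\chi$. Define
\be
u=\frac{d\phi}{d\ln a}=-\lambda\rho,\qquad \Omega=-\frac1{a_\tau^2},\qquad d\nu=-\frac{d\phi}{\lambda}\,.
\ee
Here $\nu$ is real and increasing, while $\rho$ and $\Omega$ may be complex. Equations \eqref{eom} give $d\ln a/d\nu=1/\rho$ and
\begin{align}
\frac{d\rho}{d\nu}&=-\Big(3-\frac{u^2}2\Big)\frac{\rho-1}{\rho}+\Omega\,\frac{3-\rho}{\rho}+(\eta-2\epsilon)\rho ,\\
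\frac{d\Omega}{d\nu}&=-\frac{2\Omega}{\rho}\Big(1-\frac{u^2}2+\Omega\Big).
\end{align}
Consider the region $|\rho-1|\le0.1$, $|\Omega|\le0.01$. In it $\re(1/\rho)>0.9$ and $u^2=O(\mu)$, so $|\Omega|$ decreases. Where $|\rho-1|=0.1$ we have
\be
\frac{d|\rho-1|}{d\nu}\le-0.27+0.024+O(\mu)<0 .
\ee
No solution can leave the region. All members of the family start inside it, since $\rho-1$ and $\Omega$ are $O(e^{-2L})+O(\mu)$ at $\varphi=-L$. They therefore remain regular down to $\chi$, however large the range of $\nu$. At $\kappa=1$ the two sides start with the same $\rho$ and $\Omega$, so their continuations are mirror images. This proves the condition.

{\it A check.} Let $\vartheta$ be Lorentzian conformal time. By \eqref{hid} below, $(1/a)_{\vartheta\vartheta}=-(1-\frac12\phi_\vartheta^2)/a$. From \eqref{family}, $\varphi_t=2\sin^3\vartheta-3\sin\vartheta+2i\kappa\cos^3\vartheta$. To first order the interval between the zeros of $1/a$ is
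\be
\pi+\epsilon\int_{-\pi/2}^{\pi/2}\varphi_t^2\,d\vartheta=\pi\left[1+\frac54\epsilon(1-\kappa^2)\right].
\ee
The correction is positive for the real bounce. It vanishes for the no-boundary saddle, in agreement with \eqref{ipi}.

\section{Equations for the Fluctuations}
\label{appb}

Let $h=a_X/a=a_\tau$ and $\beta=\phi_{XX}/\phi_X$. Both are even in $\tau$. The background equations imply
\begin{align}
h^2-h_X&=1+\tfrac12\phi_X^2 ,\label{hid}\\
\beta^2+\beta_X&=4h^2-2h_X+a^2V_{,\phi\phi}
=h^2+h_X+3+\tfrac32\phi_X^2+a^2V_{,\phi\phi}\,.\label{bid}
\end{align}
The second identity follows by differentiating $\phi_{XX}+2h\phi_X=a^2V_{,\phi}$. The variables $q$ below are those used for perturbations of instantons in \cite{GMST,GT99}.

{\it Tensors.} The Euclidean action of a mode is $\frac18\int dX\,a^2[z_X^2+(n^2-1)z^2]$, so $\Pi=a^2z_X/4$. Set $q=az_X$. The mode equation and \eqref{hid} give
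\be
\label{tensor}
z=\frac{q_X+hq}{(n^2-1)a},\qquad U=\tfrac12\phi_X^2 .
\ee
Substitution gives \eqref{wronsk} with $\omega_n=1/[4(n^2-1)]$.

{\it Scalars.} Let $k^2=n^2-4$, and let $\Phi$ and $\delta\phi$ be the perturbations in Newtonian gauge. In terms of $\Theta=a\Phi$ and $\xi=a\,\delta\phi/\phi_X$, the momentum and energy constraints are
\be
\label{system}
\Theta_X=\tfrac12\phi_X^2\,\xi,\qquad \xi_X=\Big(1+\frac{2k^2}{\phi_X^2}\Big)\Theta .
\ee
The curvature perturbation on a surface of constant field, and its momentum, are
\be
\label{zpi}
z=-\frac{\Theta+h\xi}{a},\qquad \Pi=-\frac{2k^2a\Theta}{h}\,.
\ee
The momentum follows from the quadratic action in Eq.~(26) of \cite{Handley}. Its Lorentzian kinetic term, for a mode in a closed universe, is
\[
\frac{a^3\dot\phi^2}{2H^2}\,\frac{k^2}{k^2+\dot\phi^2/2H^2}\Big(\dot z-\frac{z}{a^2H}\Big)^2,
\]
where $H=\dot a/a$. Adding a multiple of $z$ to $\Pi$ would not affect \eqref{wronsk} or $s_n$.

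Set $q=\Theta/\phi_X$ and $G=q_X+\beta q$, so that $\xi=2G/\phi_X$. Then \eqref{system} and \eqref{zpi} give
\be
\label{scalar}
z=-\frac1a\Big(\phi_Xq+\frac{2hG}{\phi_X}\Big),\qquad U=\beta^2-\beta_X-4+\tfrac12\phi_X^2 ,
\ee
and \eqref{wronsk} with $\omega_n=4k^2$. At the south pole $\beta=2$, so $U$ vanishes there. The solution $f$ has $\delta\phi=2G/a\propto\tau^{n-1}$, as regularity requires. Poles of $U$ at other zeros of $\phi_X$ cause no monodromy, since the perturbations are analytic there in synchronous gauge.

{\it The homogeneous mode.} For $n=1$ define $\Theta=a^3\delta\rho_\phi/6$, where $\delta\rho_\phi$ is the perturbation of the energy density at fixed $\phi$, and define $\xi$ by \eqref{zpi}. The perturbed Friedmann and conservation equations then give \eqref{system} with $k^2=-3$. The perturbation of the Lorentzian momentum $-6a^2\dot a$ conjugate to $\ln a$ reproduces \eqref{zpi}, up to a multiple of $z$.

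With $r=\tau+\cdots$, write $\beta=2+\beta_1y+\cdots$. Equations \eqref{series} and \eqref{bid} give $6\beta_1=V_{,\phi\phi}-\frac23V$ at $\phi_0$. Then $U_1=2\beta_1$ and $c_1=-2f_1=-U_1/4$, which is the first part of \eqref{n1}. The derivative $\partial N/\partial\phi_0$ at fixed $\phi$ is a regular perturbation and so is proportional to $z_f$. Near the pole it behaves as $-4/(V_{,\phi}\tau^2)$, whereas \eqref{scalar} gives $z_f\approx-24/(V_{,\phi}\tau^2)$. This yields the second part.

\section{The Residues in Slow Roll}
\label{appc}

Choose the unit of length so that $V(\phi_0)=3$. At lowest order $r=\tan(\tau/2)$, and from \eqref{regular}
\be
a^2=\frac{4y}{(1+y)^2},\qquad h=\frac{1-y}{1+y},\qquad
\phi_X=\lambda j,\quad j=\frac{y(3+y)}{1+y}\,.
\ee
Late times correspond to $y\to-1$, where $h/a\to-i$ and $\phi_X/h\to-\lambda$. Outside the horizon $z_f$ is conserved, so its leading value on the near surface can be read off in this limit.

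Let $\Res F$ denote the coefficient of $y^0$ in the Laurent series of $F$ at $y=0$. Suppose that the unperturbed equation has solutions $f$ and $g$, free of logarithms, with $[f,g]=1$. A change $\delta U$ produces
\be
\delta g=g\int fg\,\delta U\,dX-f\int g^2\,\delta U\,dX .
\ee
Only the second integral can contain a logarithm. Thus, to first order,
\be
\label{cpert}
c_n=-\Res\,(g^2\,\delta U).
\ee
The product $c_nz_f^2$ is independent of the normalization of $f$.

{\it Tensors.} Here $f=r^n$, $g=-r^{-n}/2n$ and $\delta U=\epsilon j^2$. Expanding $j^2$ gives, for $n\ge3$,
\be
\label{res0}
\Res\,(r^{-2n}j^2)=4(-1)^nn ,
\ee
so $c_n=-(-1)^n\epsilon/n$. From \eqref{tensor}, $z_f^2=-(-1)^n/(n^2-1)^2$. Equation \eqref{sn} then gives $s_n=-4\pi i\hbar\epsilon/(n^3-n)=i\pi n_tP_n^T$.

{\it Scalars.} At lowest order $q_X=G-\beta q$ and $G_X=k^2q+\beta G$. By \eqref{bid}, $G_{XX}=(n^2-1+h^2+h_X)G$. The solutions are
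\be
G_\pm=r^{\pm n}(h\pm n),\qquad q_\pm=\frac{G_{\pm X}-\beta G_\pm}{k^2},\qquad
[q_+,q_-]=-\frac{2(n^3-n)}{k^2}\,.
\ee
Neither contains a logarithm. Explicitly,
\be
jq_-=\frac{r^{-n}\,y\,[3(n-1)+(n+1)y]}{(n-2)(1+y)}\,.
\ee
Take $f=q_+$. Then \eqref{scalar} gives $z_f^2=-2(-1)^n/\epsilon$ at leading order. Combining \eqref{sn}, \eqref{Pn} and \eqref{cpert},
\be
\label{ratio}
\frac{s_n}{i\pi P_n^S}=-\frac{(-1)^n}{2(n^3-n)}\,k^2\Res\,(q_-^2\,\delta U),\qquad
\delta U=\delta(\beta^2-\beta_X)+\epsilon j^2 .
\ee

We do not need $\delta\beta$ itself. The first order equations for $q$ and $G$ imply
\be
\label{darboux}
k^2q^2\,\delta(\beta^2-\beta_X)+G^2\,\delta(\beta^2+\beta_X)
=\partial_X\left[(G^2-k^2q^2)\,\delta\beta\right],
\ee
and the right hand side has no residue. Using \eqref{bid} for $\delta(\beta^2+\beta_X)$, we obtain
\be
\label{four}
\frac{s_n}{i\pi P_n^S}=\frac{(-1)^n}{2(n^3-n)}
\Res\left[G_-^2\,\delta(h^2+h_X)+3\eta\,G_-^2a^2+3\epsilon\,G_-^2j^2-\epsilon k^2j^2q_-^2\right].
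\ee
Identity \eqref{darboux} holds equally with $(\beta,k^2,q,G)$ replaced by $(h,n^2-1,r^{-n},G_-)$. With \eqref{hid} and \eqref{res0} it gives
\be
\Res\left[G_-^2\,\delta(h^2+h_X)\right]=-4(-1)^n(n^3-n)\,\epsilon .
\ee
The other three terms are rational functions $F(y)$. For $n\ge3$ the only poles of $F\,dy/y$ are at $y=0$ and $y=-1$. Evaluating the residue at $y=-1$ and reversing its sign gives
\begin{align}
\Res\,(G_-^2a^2)&=\tfrac43(-1)^n(n^3-n),\\
\Res\,(G_-^2j^2)&=-\tfrac43(-1)^n(n^3-n-6),\\
k^2\Res\,(j^2q_-^2)&=4(-1)^n(n^3-n+6).
\end{align}
The four terms of \eqref{four} therefore sum to
\be
-2\epsilon+2\eta-2\epsilon\,\frac{n^3-n-6}{n^3-n}-2\epsilon\,\frac{n^3-n+6}{n^3-n}=2\eta-6\epsilon ,
\ee
which establishes \eqref{tilts}.

\begin{thebibliography}{99}
\bibitem{NBWF} J.~B.~Hartle and S.~W.~Hawking, {\it Wave Function of the Universe}, Phys.\ Rev.\ D {\bf 28}, 2960 (1983).
\bibitem{HHH08} J.~B.~Hartle, S.~W.~Hawking and T.~Hertog, {\it The Classical Universes of the No-Boundary Quantum State}, arXiv:0803.1663.
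\bibitem{HH15} J.~Hartle and T.~Hertog, {\it Quantum Transitions Between Classical Histories}, arXiv:1502.06770.
\bibitem{BHLV} S.~F.~Bramberger, T.~Hertog, J.-L.~Lehners and Y.~Vreys, {\it Quantum Transitions Through Cosmological Singularities}, arXiv:1701.05399.
\bibitem{BEM} J.~Bros, H.~Epstein and U.~Moschella, {\it Analyticity Properties and Thermal Effects for General Quantum Field Theory on de Sitter Space-Time}, arXiv:gr-qc/9801099.
\bibitem{SV} M.~Spradlin and A.~Volovich, {\it Vacuum States and the S-Matrix in dS/CFT}, arXiv:hep-th/0112223.
\bibitem{LMM} F.~Leblond, D.~Marolf and R.~C.~Myers, {\it Tall Tales from de Sitter Space II: Field Theory Dualities}, arXiv:hep-th/0211025.
\bibitem{HH11b} T.~Hertog and J.~Hartle, {\it Holographic No-Boundary Measure}, arXiv:1111.6090.
\bibitem{GT02} C.~Gordon and N.~Turok, {\it Cosmological Perturbations Through a General Relativistic Bounce}, arXiv:hep-th/0206138.
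\bibitem{MP} J.~Martin and P.~Peter, {\it On the Properties of the Transition Matrix in Bouncing Cosmologies}, arXiv:hep-th/0403173.
\bibitem{HalHaw} J.~J.~Halliwell and S.~W.~Hawking, {\it Origin of Structure in the Universe}, Phys.\ Rev.\ D {\bf 31}, 1777 (1985).
\bibitem{HHH10} J.~Hartle, S.~W.~Hawking and T.~Hertog, {\it The No-Boundary Measure in the Regime of Eternal Inflation}, arXiv:1001.0262.
\bibitem{CIM} J.~Cotler, V.~Ivo and J.~Maldacena, {\it Logarithmic Gravity from a Very Slow Roll Limit of Inflation}, arXiv:2609.38052.
\bibitem{GHM} L.~J.~Garay, J.~J.~Halliwell and G.~A.~Mena Marug\'an, Phys.\ Rev.\ D {\bf 43}, 2572 (1991).
\bibitem{Star86} A.~A.~Starobinsky, {\it Stochastic de Sitter (Inflationary) Stage in the Early Universe}, Lect.\ Notes Phys.\ {\bf 246}, 107 (1986).
\bibitem{HH11a} J.~Hartle and T.~Hertog, {\it Arrows of Time in the Bouncing Universes of the No-Boundary Quantum State}, arXiv:1104.1733.
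\bibitem{Lyons} G.~W.~Lyons, {\it Complex Solutions for the Scalar Field Model of the Universe}, Phys.\ Rev.\ D {\bf 46}, 1546 (1992).
\bibitem{Janssen} O.~Janssen, {\it Slow-Roll Approximation in Quantum Cosmology}, arXiv:2009.06282.
\bibitem{Maldacena} J.~Maldacena, {\it Comments on the No Boundary Wavefunction and Slow Roll Inflation}, arXiv:2403.10510.
\bibitem{GMST} J.~Garriga, X.~Montes, M.~Sasaki and T.~Tanaka, {\it Canonical Quantization of Cosmological Perturbations in the One-Bubble Open Universe}, arXiv:astro-ph/9706229.
\bibitem{GT99} S.~Gratton and N.~Turok, {\it Cosmological Perturbations from the No Boundary Euclidean Path Integral}, arXiv:astro-ph/9902265.
\bibitem{Handley} W.~Handley, {\it Primordial Power Spectra for Curved Inflating Universes}, arXiv:1907.08524.
\end{thebibliography}

\end{document}
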